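# Matching Regular Expressions with Counting in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A long-standing problem asks whether regular expressions with bounded repetition, such as `(ab){50,100}`, can be matched in time linear in the text and independent of the repetition bounds. This was known only for restricted classes of expressions. We solve the problem, up to logarithmic factors, for all expressions whose counting operators are not nested.

For a text of length $n$, an expression of size $m$ and bounds up to $K$, we give a deterministic online algorithm with running time $O(nm^3\log^2K)$. For $m\le n$ we give a randomized algorithm with running time $\tilde O(nm^{\omega-1})$. Reductions from Boolean convolution, clique detection and triangle detection give barriers to removing the logarithms, to lowering the exponent of $m$, and to allowing one level of nesting.

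## 1. Introduction

Expressions are built from $\varepsilon$, letters, character classes (with constant-time membership), union, concatenation, star and the *counting operator*
$$L(r\{l,u\})=\bigcup_{l\le c\le u}L(r)^c,\qquad 0\le l\le u\le\infty,\quad l<\infty .$$
We write $r\{k\}$ for $r\{k,k\}$. The size $m=|R|$ of an expression $R$ is its number of syntax nodes, and $K\ge2$ is an upper bound on its finite repetition bounds. The *height* of $R$ is the nesting depth of its counting operators. An expression of height at most one is *flat*.

For a text $w=w_1\cdots w_n$, let $w(i,j]=w_{i+1}\cdots w_j$. *Prefix matching* asks, for every $j$, whether $w(0,j]\in L(R)$. It includes membership testing and, by using $\Sigma^*R$, searching.

We use a word RAM with words of $\Omega(\log(n+m+K))$ bits. The notation $\tilde O$ hides polylogarithmic factors in the input size. We fix any $\omega>2$ such that $s\times s$ matrices over commutative rings can be multiplied with $O(s^\omega)$ operations; $\omega=2.372$ is admissible [2].

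### Previous results

Holík, Síč, Turoňová and Vojnar [11] write that matching "linear in the length of the text and independent of the repetition bounds, has been an open problem for at least two decades." The known results are these.

* Unfolding a flat expression and running Thompson's algorithm [18] takes $O(nmK)$ time. This is exponential in the number of digits of the bounds. Bit-vector automata [14] divide the factor $K$ by the word length.
* Dynamic programming avoids the factor $K$, but is at least quadratic in $n$ [13].
* Counting-set automata [19] achieve bound-independent matching on a subclass. Holík et al. [11] extend this to flat *synchronizing* counting, where no word of $L(r)^c$ has a prefix in $L(r)^{c+1}$.
* In general, sets of counter values must be copied when runs branch. Berglund, van der Merwe and Sung [5] state an $O(nm^2)$ bound when no copying occurs, and reduce the cost of copying for a further subclass of flat expressions.
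* With unbounded nesting, Nogami, Nakamura and Terauchi [16] rule out near-linear time with polynomial dependence on $m$, under the $k$-Clique hypothesis.

To our knowledge, no bound of the form $n^{2-\epsilon}\operatorname{poly}(m)$ was known for all flat expressions.

### New results

**Theorem 1.** Prefix matching for flat expressions can be solved deterministically in time $O(nm^3\log^2K)$. If machine words have at least $\log^4K$ bits, it can be solved in time $O(nm^3)$. Both algorithms answer for each prefix before reading the next letter.

Thus the amortized cost per letter is polynomial in the written length of the expression.

**Theorem 2.** For $m\le n$, prefix matching for flat expressions can be solved in time $\tilde O(nm^{\omega-1})$, in particular $\tilde O(nm^{1.372})$, with error probability $O(1/n)$.

**Corollary 3.** For fixed $d\ge1$, prefix matching for expressions of height $d$ takes time $O(nm^3K^{d-1}\log^2K)$.

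**Theorem 4.** Let $t\ge1$ be fixed. The following reductions run in time linear in the stated bounds on their output.

* **(a)** Boolean convolution of two vectors of length $L$ reduces to prefix matching of a flat expression with $m=O(1)$ and $n=O(L)$.
* **(b)** Detecting a $3t$-clique in a graph with $\nu$ vertices reduces to membership for a flat expression with $m\le n=O(\nu^{t+1})$.
* **(c)** Detecting a closed walk of length $t$ in a directed graph with $\mu$ edges reduces to membership for an expression of height two with $m=O(1)$ and $n=O(\mu\log\mu)$.

With short machine words, Theorem 1 falls short of literal independence from $K$ by a factor $\log^2K$. By (a), literal independence would give linear-time Boolean convolution. We know of no such algorithm; the question goes back to Fischer and Paterson [8].

By (b), an $\tilde O(nm^\gamma)$ algorithm would detect $3t$-cliques in time $\tilde O(\nu^{(\gamma+1)(t+1)})$. If $\gamma+1$ is below the matrix multiplication exponent, this beats the Nešetřil–Poljak bound [15] for large $t$. So the exponent in Theorem 2 is optimal under the $k$-Clique hypothesis.

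By (c), near-linear matching at height two, with any dependence on $m$, would give near-linear triangle detection.

### Approach

Our algorithm has some resemblance to the linear-time subsequence and supersequence matchers of Amarilli, Dudek, Manea, Ringleb and Schmid [4]. They simulate the state sets of an enlarged automaton, which need not be built. Because these sets evolve monotonically, pending work can be left untouched until the input is able to trigger it.

We simulate the unfolded counting automaton. Its state sets are not monotone, but the counter is: it never decreases, and it grows by at most one per letter. A configuration that is $\ell$ below the bound can therefore be left untouched for about $\ell$ letters. We also use $0/1$-weighted product graphs similar to those with which [4] computes minimum and maximum path weights, and we track exact weights in them.

Postponed configurations are updated in bulk by polynomial multiplication. The schedule is that of Fischer and Stockmeyer's online multiplication [9]. Products of polynomial transfer matrices also appear in structured linear algebra [7]. For Theorem 2 we show that our transfer matrices have much smaller representations as matrix fractions.

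## 2. Reduction to exact counters

For a word of length at most $n$, membership in $L^c$ is the same for all $c\ge n+1$. We may therefore cap all finite bounds and assume $K\le n+1$.

A *module* for a language $\Lambda$ with $\varepsilon\notin\Lambda$ is an algorithm with the following interface. It first receives a bit $e_0$. Then, for $j=1,\dots,n$, it outputs
$$o_j=[\,\exists i<j:\ e_i=1\text{ and }w(i,j]\in\Lambda\,],$$
and only afterwards receives $e_j$. This order matters because a counter inside a star can feed its own input.

For a counting-free expression $r$, let $L_r=L(r)\setminus\{\varepsilon\}$.

**Lemma 5.** Prefix matching for a flat $R$ reduces, with $O(n|R|)$ additional time, to running at most one module for each subexpression $r\{l,u\}$. The language of that module is $L_r^k$ for some $1\le k\le K$. The reduction is online.

*Proof.* If $\varepsilon\in L(r)$, replacing $l$ by $0$ does not change $L(r\{l,u\})$. After this replacement, in all cases,
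$$L(r\{l,u\})=L_r^{\,l}\cdot\Big(\{\varepsilon\}\cup\bigcup_{1\le c\le u-l}L_r^c\Big).$$
Build Thompson's automaton for $R$, representing $L_r^l$ (if $l\ge1$) and the union over $c$ (if $u>l$) by single edges. Attach a module to each such edge.

Let $S_0$ be the $\varepsilon$-closure of the initial state. For $j\ge1$, take the $w_j$-successors of $S_{j-1}$, add the heads of all module edges with $o_j=1$, and let $S_j$ be the $\varepsilon$-closure of the result. A module receives $e_j=1$ exactly when the tail of its edge lies in $S_j$. By induction, considering the last non-$\varepsilon$ edge of a run, $S_j$ is the set of states reachable on $w(0,j]$.

It remains to implement the module for $\bigcup_{1\le c\le u-l}L_r^c$. Let $g_j$ be the least $c\ge1$ such that $w(i,j]\in L_r^c$ for some $i<j$ with $e_i=1$, or $\infty$ if there is none. Then $o_j=1$ exactly when $g_j$ is finite and at most $u-l$. Put $g'_j=0$ if $e_j=1$, and $g'_j=g_j$ otherwise. Splitting off the last factor gives
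$$g_j=1+\min\{g'_i: i<j,\ w(i,j]\in L(r)\}.$$

Label each state of Thompson's automaton for $r$ by the least $g'_i$, over $i<j$, such that the state is reachable on $w(i,j]$. To advance from $j-1$ to $j$:

1. In the $\varepsilon$-closure of the initial state, replace each label by its minimum with $g'_{j-1}$.
2. Move the labels along the $w_j$-transitions.
3. Propagate minima along $\varepsilon$-transitions.

Step 3 takes $O(|r|)$ time using a precomputed topological order of the strongly connected components of the $\varepsilon$-transitions. The bodies $r$ are disjoint, so the total time is $O(n|R|)$. ∎

## 3. Postponed simulation of an exact counter

Fix $r$ and $k\ge1$. In Thompson's construction, each syntax node owns an entry state and an exit state. It contributes $O(1)$ transitions among its own states and those of its children.

Take two copies of this automaton for $r$, and redirect the letter transitions of the first copy into the second. Let $q_0$ be the initial state of the first copy and $q_f$ the final state of the second. The resulting automaton $\mathcal A$ accepts $L_r$. No transition enters $q_0$, and there is no $\varepsilon$-path from $q_0$ to $q_f$. Add isolated states so that the number of states is a power of two $s=O(|r|)$.

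### 3.1 The product graph

The graph $G$ has vertices $(q,j)$, where $q$ is a state and $0\le j\le n$ is a *position*. Its *ordinary edges* are:

* $(p,j)\to(q,j)$ for each $\varepsilon$-transition from $p$ to $q$;
* $(p,j-1)\to(q,j)$ for each transition from $p$ to $q$ that reads $w_j$.

It also has a *restart edge* $(q_f,j)\to(q_0,j)$ at each position. The *count* of a path is its number of restart edges. Only restart edges enter the vertices $(q_0,j)$. Hence $w(i,j]\in L_r^k$ exactly when some path from $(q_0,i)$ to $(q_0,j)$ has count $k$.

Since there is no $\varepsilon$-path from $q_0$ to $q_f$, **a path uses at most one restart edge at each position.**

We encode a set of counts as a polynomial in $x$ over the Boolean semiring. Addition is then union, and multiplication is sumset. For an interval $I=(a,b]$ of positions, define:

* the column vector $X_j$, whose entry $q$ contains $x^c$ if a path of count $c$ leads from some $(q_0,i)$ with $i\le j$ and $e_i=1$ to $(q,j)$;
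* the column vector $F_I$, defined like $X_b$ but with $i$ restricted to $I$;
* the matrix $T_I$, whose entry $(q,p)$ contains $x^c$ if a path of count $c$ leads from $(p,a)$ to $(q,b)$ without using the restart edge at $a$.

The output $o_j$ is the coefficient of $x^k$ in $X_j[q_0]$. It does not depend on $e_j$, because $k\ge1$. Both $T_I$ and $F_I$ have degree at most $|I|$.

Cutting each path that starts at a position $i\le a$ at its last vertex of position $a$ gives
$$X_b=T_IX_a+F_I.\tag{1}$$
In the same way, if $I$ consists of $I'$ followed by $I''$, then
$$T_I=T_{I''}T_{I'},\qquad F_I=T_{I''}F_{I'}+F_{I''}.\tag{2}$$

### 3.2 The recursion

Let $\langle V\rangle_\ell$ denote the part of $V$ with exponents in $[k-\ell,k]$. The *window* of $I=(a,b]$ is
$$W_I=\langle X_a\rangle_{|I|}.$$
It contains every configuration at position $a$ that could have count $k$ somewhere in $I$. We store it as a power of $x$ times a vector of degree at most $|I|$.

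Fix a power of two $B=O(n)$, the *leaf length*. The procedure below produces $o_j$ and consumes $e_j$, in order, for all $j\in I$. It returns $(T_I,F_I)$.

**Process**$(I,W_I)$:

1. If $|I|=B$, run a leaf routine (given later) and return its result.
2. Split $I$ into halves $I'$ and $I''$.
3. Let $(T_{I'},F_{I'})=\textbf{Process}\big(I',\langle W_I\rangle_{|I|/2}\big)$.
4. Let $(T_{I''},F_{I''})=\textbf{Process}\big(I'',\langle T_{I'}W_I+F_{I'}\rangle_{|I|/2}\big)$.
5. Return $(T_I,F_I)$, computed by (2).

Step 3 passes $W_{I'}$ by definition. For step 4, equation (1) gives
$$W_{I''}=\langle T_{I'}X_a+F_{I'}\rangle_{|I|/2}.$$
All exponents of $T_{I'}$ lie in $[0,|I|/2]$. So only the terms of $X_a$ with exponents in $[k-|I|,k]$ contribute, and these form $W_I$. The procedure is therefore correct whenever its leaf routine is.

Let $N$ be the least power of two with $N\ge\max(k,B)$. We run Process on $(0,N],(N,2N],\dots$. The last block is padded with arbitrary letters and zero input bits, which is harmless because $N=O(n)$.

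The first window is $X_0=e_0Z$, where $Z$ is the indicator vector of the $\varepsilon$-closure of $q_0$. Since $N\ge k$, the operator $\langle\cdot\rangle_N$ keeps all exponents up to $k$. Counts never decrease, so the window following a block $I$ is $\langle T_IW_I+F_I\rangle_N$.

Apart from the leaf routines, each interval $I$ requires at most one product of transfer matrices, $O(1)$ products of a transfer matrix with a vector of degree at most $|I|$, and $O(1)$ vector additions and truncations.

### 3.3 Proof of Theorem 1

Take $B=1$. For a leaf $I=(j-1,j]$, compute $T_I$ by $s$ graph searches, in $O(s^2)$ time. Read $o_j$ from $T_IW_I$, receive $e_j$, and set $F_I=e_jZ$.

Boolean polynomials of degree $O(\ell)$ can be multiplied in $O(\ell\log\ell)$ time by the fast Fourier transform. An internal interval of length $\ell$ thus costs $O(s^3\ell\log\ell)$. There are $O(\log K)$ levels, so the module takes $O(ns^3\log^2K)$ time. The values of $s$ sum to $O(m)$, and Lemma 5 gives the first bound.

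For the second bound, let $\lambda=\log K$ and take $B=\Theta(\lambda^4)$. Then $N=O(K)$, and $B$ bits fit in $O(1)$ words. Store all Boolean polynomials as packed bit strings.

In a leaf $I=(a,b]$, maintain $T_{(a,j]}$, $F_{(a,j]}$ and $T_{(a,j]}W_I$ letter by letter. The output $o_j$ is read from
$$T_{(a,j]}W_I+T_{(j-1,j]}F_{(a,j-1]},$$
where $F_\emptyset=0$. Every entry occupies $O(1)$ words, and $T_{(j-1,j]}$ has degree at most one. Each letter therefore costs $O(s^3)$ shifts and ORs.

To multiply Boolean polynomials of degree $O(\ell)$, where $B\le\ell\le N$, spread their coefficients into fields of $O(\lambda)$ bits. Multiply the resulting integers and record which fields are nonzero. The integers consist of $z=O(\ell/\lambda^3)$ chunks of $B$ bits. Spreading and collecting take $O(\log B)$ word operations per chunk, by the usual shifts and masks.

Polynomials with $z$ coefficients over any ring can be multiplied with $O(z\log z\log\log z)$ ring operations [6]. Applying this to the chunks, modulo $2^{O(B)}$, and propagating carries gives the integer product in $O(z\lambda^2)=O(\ell/\lambda)$ time. Over all $O(\lambda)$ levels, the cost is $O(s^3)$ per letter.

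Neither algorithm uses $w_{j+1}$ before producing $o_j$. ∎

**Proof of Corollary 3.** Unfold each counting operator that contains another one, using at most $K+1$ copies of its body. The result is flat and has size $O(mK^{d-1})$. Each innermost counted subexpression occurs $O(K^{d-1})$ times. Apply Lemma 5 and sum the module costs. ∎

## 4. Proof of Theorem 2

Written explicitly, $T_I$ has about $s^2|I|$ coefficients, which is too many. However, all increments in $I$ pass through only $|I|$ restart edges. We use this to represent an integer version of $T_I$, modulo a prime, with $O(s|I|)$ coefficients.

Take $B=s$, which is $O(n)$ because $m\le n$. A leaf now reads its $s$ letters in advance, but still receives the bits $e_j$ one at a time.

### 4.1 Reachability inside a leaf

Let $I=(a,b]$ be a leaf. Write $\leadsto$ for reachability by ordinary edges. For states $p,q$ and positions $i,j\in I$, define four Boolean $s\times s$ matrices:
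$$\begin{aligned}
P[q,p]&=[(p,a)\leadsto(q,b)], & C[j,p]&=[(p,a)\leadsto(q_f,j)],\\
E[q,i]&=[(q_0,i)\leadsto(q,b)], & A[j,i]&=[(q_0,i)\leadsto(q_f,j)].
\end{aligned}$$
The matrix $A$ is strictly lower triangular, so $A^s=0$.

**Lemma 6.** These four matrices can be computed in $\tilde O(s^\omega)$ time.

*Proof.* We first order the states so that only $O(\log s)$ transitions cross any cut of the order. List the syntax nodes of $r$ in postorder, visiting the larger subtree first. Replace each node by the states it owns in both copies, and put the isolated states last.

The transitions contributed by a node $v$ lie within the span from its first child to $v$ (just $v$ for a leaf). This span consists of that child, the smaller subtree if there is one, and $v$. A node therefore lies only in its own span, its parent's span, and the spans of ancestors whose smaller subtree contains it. There are at most $\log_2|r|$ such ancestors. This proves the bound on cuts.

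We now use nested dissection [10]. Arrange the vertices $(q,j)$ with $a\le j\le b$ in a grid, using this order of states. Pad the grid to size $2s\times2s$ and divide it recursively into quadrants. Only ordinary edges between grid vertices are considered.

Call a vertex a *terminal* if its position is $a$ or $b$, or its state is $q_0$ or $q_f$. The *portals* of a square are its terminals and its vertices joined by an edge to a vertex outside the square. A square of side $t$ has:

* at most $4t$ terminals;
* at most $2t$ vertices with a neighbour outside its range of positions;
* $O(t\log s)$ vertices with a neighbour outside its range of states.

For each square, bottom-up, we compute reachability inside the square between its portals. Each of its portals is a portal of one of its quadrants. A path between them splits into edges between quadrants and portal-to-portal paths inside quadrants. It therefore suffices to take the transitive closure of a graph on the $O(t\log s)$ portals of the four quadrants. Repeated squaring does this in $\tilde O(t^\omega)$ time.

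The squares of side $t$ cost $\tilde O((s/t)^2t^\omega)\le\tilde O(s^\omega)$ in total, and there are $O(\log s)$ sizes. The four matrices record reachability between terminals of the whole grid. ∎

Let $e=(e_i)_{i\in I}$ and $o=(o_j)_{j\in I}$. Let $v_c$ be the coefficient vector of $x^{k-c}$ in $W_I$, taken to be zero if $c>k$. Splitting paths at their restart edges gives, over the Boolean semiring,
$$T_I=P+\sum_{c=1}^{s}x^cEA^{c-1}C,\tag{3}$$
$$o=\sum_{c=1}^{s}A^{c-1}Cv_c+A^ke,\qquad F_I=\sum_{c=0}^{s-1}x^cEA^ce.\tag{4}$$
In the formula for $o$, the sum accounts for paths that start at a position at most $a$. The term $A^ke$ accounts for paths that start in $I$.

We evaluate (4) in $\tilde O(s^\omega)$ time by doubling, as in [12].

1. One matrix product gives all vectors $z_c=Cv_{c+1}$. To compute $\sum_cA^cz_c$, replace the sequence by $(z_{2c}+Az_{2c+1})_c$ and the matrix by $A^2$. This preserves the sum and halves the number of terms, so $O(\log s)$ matrix products suffice.
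2. Compute $A^k$ by repeated squaring. It is strictly lower triangular, so each $o_j$ can be obtained in $O(s)$ time from bits already received.
3. Once $e$ is known, compute $e,Ae,\dots,A^{s-1}e$. Multiplying the first $t$ vectors by $A^t$ gives the next $t$, so this takes $O(\log s)$ matrix products. One more product, with $E$, gives $F_I$.

We never expand (3).

### 4.2 Transfer matrices as fractions

For a leaf, let $M_I$ be the right side of (3) evaluated over the integers. Writing $\mathbf 1$ for an identity matrix, $A^s=0$ gives
$$M_I=P+xE(\mathbf 1-xA)^{-1}C.$$
For an internal interval, let $M_I=M_{I''}M_{I'}$. All coefficients are nonnegative. Hence, for any Boolean polynomial vector $V$, the product $T_IV$ is obtained from $M_IV$ by replacing each nonzero coefficient by $1$.

We compute modulo a random prime, chosen in Section 4.3. Let $\mathbb F$ be the resulting field. A *fraction* for an $s\times t$ matrix $M$ is a pair $(U,D)$ of matrices over $\mathbb F[x]$, with $D$ nonsingular and $M=UD^{-1}$. Its *weight* is the sum of the column degrees of the stacked matrix $\binom UD$. A zero column has degree $0$.

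We use the following theorem of Zhou, Labahn and Storjohann.

**Fact 7 ([20]).** Let $H\in\mathbb F[x]^{y\times z}$ with $y\le z\le2y$, and suppose its column degrees sum to at most $\Delta$. A polynomial basis of the right kernel of $H$, with column degrees summing to at most $\Delta$, can be computed with $\tilde O(z^{\omega-1}(z+\Delta))$ field operations.

This is their algorithm and degree bound for shifted minimal bases, with the column degrees of $H$ as the shift.

**Lemma 8.** For a leaf $I$, a fraction for $M_I$ of weight at most $s$ can be computed in $\tilde O(s^\omega)$ time.

*Proof.* Apply Fact 7 to
$$H=\begin{pmatrix}C&xA-\mathbf 1&0\\ P&xE&-\mathbf 1\end{pmatrix}.$$
Its column degrees sum to at most $s$. It has rank $2s$, so its kernel has rank $s$. Split the basis matrix into three $s\times s$ blocks $D,Y,U$, from top to bottom. The kernel equations give
$$Y=(\mathbf 1-xA)^{-1}CD,\qquad U=PD+xEY=M_ID.$$
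A vector annihilated by $D$ is therefore annihilated by the whole basis matrix. Hence $D$ is nonsingular, and $(U,D)$ is the required fraction. ∎

**Lemma 9.** Let $(U,D)$ be a fraction of weight $\Delta$ for an $s\times s$ matrix $M$. Let $(U',D')$ be a fraction of weight $\Delta'$ for an $s\times t$ matrix $M'$, where $t\le s$. A fraction for $MM'$ of weight at most $\Delta+\Delta'$ can be computed in time $\tilde O(s^{\omega-1}(s+\Delta+\Delta'))$.

*Proof.* Apply Fact 7 to the $(2s+t)\times(2s+2t)$ matrix
$$H=\begin{pmatrix}D&-U'&0&0\\ U&0&-\mathbf 1&0\\ 0&D'&0&-\mathbf 1\end{pmatrix}.$$
Its column degrees sum to $\Delta+\Delta'$. It has full row rank because $D$ is nonsingular, so its kernel has rank $t$. Split the basis matrix into blocks $Y_1,Y_2,U'',D''$ of heights $s,t,s,t$. Then
$$Y_1=D^{-1}U'Y_2,\qquad U''=UY_1,\qquad D''=D'Y_2.$$
Every block is a left multiple of $Y_2$, so $Y_2$ is nonsingular, and hence so is $D''$. Finally,
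$$U''(D'')^{-1}=UD^{-1}U'(D')^{-1}=MM'.$$
The weight bound follows from the degree bound in Fact 7. ∎

### 4.3 Running time and error

Run Process, representing each $T_I$ by a fraction for $M_I$. By Lemmas 8 and 9, this fraction has weight at most $|I|$. Computing it from those of the two halves takes $\tilde O(s^{\omega-1}|I|)$ time.

To apply $T_I$ to a Boolean vector $V$ of degree $O(|I|)$, use Lemma 9 with $t=1$ and the fraction $(V,1)$. The result is a vector $U''$ and a nonzero polynomial $D''$, both of degree $O(|I|)$. Then $s$ exact polynomial divisions give $M_IV$ over $\mathbb F$ in $\tilde O(s|I|)$ time. Replace its nonzero coefficients by $1$.

Every interval, including a leaf, thus costs $\tilde O(s^{\omega-1}|I|)$. Summing over all levels and modules gives $\tilde O(nm^{\omega-1})$.

For the error bound, consider the exact execution, in which all products $M_IV$ are taken over the integers. It is correct and does not depend on the prime.

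For a leaf, each entry of $M_I(1)$ is at most $2^s$, since each subset of restart positions contributes at most one. The sum of all coefficients of $M_I$ is therefore at most $s^22^s\le2^{3s}$. This sum is submultiplicative, so it is at most $2^{3|I|}$ for every $I$. The same bound holds for each coefficient of $M_IV$, because $V$ is Boolean.

Over all modules, the exact execution tests $O(nm\log n)$ coefficients. Each nonzero one has $O(n)$ prime divisors. Since $m\le n$, only $O(n^3\log n)$ primes divide any nonzero tested coefficient.

Choose the prime uniformly among those below $n^5$. With probability $1-O(\log^2n/n^2)$ it divides none of these coefficients. In that case, by induction on the steps, all Boolean values agree with the exact execution. Field operations take polylogarithmic time. This proves Theorem 2. ∎

## 5. Proof of Theorem 4

### (a) Boolean convolution

Let $\alpha,\beta\in\{0,1\}^L$, indexed from $0$. Take
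$$w=\alpha\,\#\,\beta\,\#\,0^{2L-2},\qquad R=\big([01]\ \big|\ 1[01]^*\#\big)\{2L\}.$$
Consider a factorization of the prefix $\alpha\#\beta\#0^z$ into words of the body. Each $\#$ ends a factor that begins at a $1$ in the preceding block, say at $\alpha_i$ and at $\beta_j$. All other factors are single letters, so there are $i+j+z+2$ factors. Every choice with $\alpha_i=\beta_j=1$ gives such a factorization.

The prefix therefore matches exactly when entry $2L-2-z$ of the Boolean convolution is $1$. ∎

### (b) Cliques

We list small cliques in the text, following Abboud, Backurs and Vassilevska Williams [1]. Here and in (c), an exact count forces a walk to return to its start, as in the reduction of Potechin and Shallit [17].

Let $Y_1,\dots,Y_h$ be the $t$-cliques of the graph; we may assume $h\ge1$. Write $i\sim j$ if $Y_i\cup Y_j$ is a $2t$-clique. Define:

* $\alpha_i\in\{0,1\}^\nu$, the indicator string of the vertices adjacent to all of $Y_i$;
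* $\beta_i\in\{0,1\}^\nu$, the indicator string of $Y_i$;
* $\rho_i$, the concatenation of $\nu$ symbols with $1$ at the vertices of $Y_i$ and $[01]$ elsewhere.

Then $\rho_g$ matches $\alpha_i$ exactly when $g\sim i$, and matches $\beta_j$ exactly when $g=j$. With markers $\mathtt a,\mathtt b,\mathtt c$, put
$$w=\prod_{i=1}^h(\mathtt a\,\alpha_i)\ \prod_{j=1}^h(\mathtt b\,\alpha_j\,\mathtt c\,\beta_j)\ \prod_{i=1}^h(\mathtt a\,\alpha_i),$$
$$R=\Big(\mathtt a[01]^*\ \Big|\ \bigcup_g\mathtt a\,\rho_g\,\Sigma^*\,\mathtt b\,\rho_g\ \Big|\ \bigcup_g\mathtt c\,\rho_g\,\Sigma^*\,\mathtt a\,\rho_g\Big)\{h+1\}.$$

Every factor begins with $\mathtt a$ or $\mathtt c$. The factorizations of $w$ into words of the body are therefore exactly those of the following form.

1. There are $i-1$ factors of the first kind, for some $i\le h$.
2. One factor of the second kind runs from $\mathtt a\,\alpha_i$ through some $\mathtt b\,\alpha_j$. This is possible exactly when some $g$ has $g\sim i$ and $g\sim j$.
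3. One factor of the third kind runs from $\mathtt c\,\beta_j$ through some $\mathtt a\,\alpha_{i'}$ in the last part of $w$. This is possible exactly when $j\sim i'$.
4. There are $h-i'$ further factors of the first kind.

The number of factors is $h+1+i-i'$. So $w\in L(R)$ exactly when $i\sim g\sim j\sim i$ for some $i,g,j$, that is, when the graph has a $3t$-clique.

Both $w$ and $R$ have size $O(\nu^{t+1})$. To ensure $m\le n$, append $\#^*$ to $R$ and pad $w$ with the fresh letter $\#$. ∎

### (c) Closed walks

Delete isolated vertices. Add two new vertices, with parallel edges from one to the other, so that $\mu=2^h$ with $h\ge1$. This creates no closed walk. Number the vertices $1,\dots,\nu$, where $\nu=O(\mu)$.

List the edges once in order of their tails and once in order of their heads. Give each edge its rank in the second list, an $h$-bit number. Radix sort on these ranks, least significant bit first, turns the first list into the second in $h$ stable passes. In each pass, exactly $\mu/2$ edges have each bit value. By stability, the $i$-th edge with a given bit before the pass is also the $i$-th such edge after it.

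Repeat this sequence of passes $t$ times, each time starting from the first list. Number the passes $0,\dots,th-1$. The text consists of layers $0,\dots,th$. For every edge, pass $z$ writes two marks:

* a *departure mark* in layer $z$, in the order before the pass;
* an *arrival mark* in layer $z+1$, in the order after the pass.

Both marks are the letter $(b,z\bmod2)$, where $b$ is the edge's bit in this pass. Let $\Gamma$ be the class of these four letters.

Each layer is a sequence of *cells* of the form
$$(\text{arrival marks})\ \bullet\ (\text{departure marks}).$$
If $h$ divides $z$, layer $z$ has one cell per vertex, in order. The cell holds the arrival marks of the edges entering the vertex and the departure marks of the edges leaving it. Every other layer has one cell per edge, holding that edge's two marks in the layer. Both layouts respect the prescribed orders.

The first layer has no arrival marks and the last has no departure marks, so the text begins and ends with $\bullet$. Consecutive cells within the first layer, or within the last layer, are separated by $\circ$. All other consecutive cells are separated by $\#$. The text has length $O(t\mu\log\mu)$.

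Let $\bar c$ be the class of all letters other than $c$. Define
$$S=\Gamma^*\circ\Gamma^*\bullet,\qquad J=\bigcup_{c\in\Gamma}\Gamma^*\,c\,(\bar c^{\,*}c)\{\mu/2\}\,\Gamma^*\bullet,$$
$$R=\bullet\,(S\mid J)\{\nu-1+th\}.$$
This expression has height two and constant size.

Each factor leads from the $\bullet$ of one cell to the $\bullet$ of a later cell. An $S$-factor moves to the next cell within the first or the last layer.

A $J$-factor chooses a departure mark $c$ in the current cell and advances by $\mu/2$ occurrences of $c$. By parity, all occurrences of $c$ in this layer and the next belong to the same pass, and each of the two layers has $\mu/2$ of them. The factor thus moves from the $i$-th occurrence in this layer to the $i$-th occurrence in the next. That is the arrival mark of the same edge, and the factor ends at the $\bullet$ of its cell.

Consequently, $h$ consecutive $J$-factors starting at a vertex cell follow one outgoing edge, and any outgoing edge can be chosen. The factorizations of the text after its first letter consist of:

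1. $u-1$ factors $S$, reaching a vertex $u$;
2. $th$ factors $J$, tracing a walk of length $t$ from $u$ to some $v$;
3. $\nu-v$ factors $S$.

The total is $\nu-1+th$ exactly when $u=v$. ∎

For $t=3$, replacing each undirected edge by two arcs gives triangle detection. For general $t$, colour the vertices randomly with $\mathbb Z_t$ and keep only the arcs from colour $i$ to colour $i+1$. Closed walks of length $t$ are then simple cycles, and a given $t$-cycle survives with constant probability [3]. An $O(n^{2-\epsilon})$ algorithm for constant-size expressions of height two would therefore detect directed $t$-cycles in time $\tilde O(\mu^{2-\epsilon})$, with the same $\epsilon$ for every $t$. Unless that is possible, the $\tilde O(n^2)$ bound that Corollary 3 gives for these expressions has the optimal exponent.
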